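\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\distinctsum}{\sum_{\substack{j_1,\dots,j_n \\ \mathrm{distinct}}}}

\begin{document}

\title[Bounded gaps and band-limited correlations]{Bounded gaps are consistent with the band-limited correlations of zeta zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

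\begin{abstract}
Under the Riemann Hypothesis, the $n$-level correlations of zeta zeros are known to match those of the sine process in the Fourier range $|\xi_1|+\cdots+|\xi_n|<2$. We construct a stationary point process which has these correlations for every $n$, and all of whose gaps lie in a finite set $\{\frac12,1,\frac32,\dots,\lambda\}$. The known correlations therefore cannot prove that the normalized gaps between zeros are unbounded. Bounded gaps remain possible when $2$ is replaced by any larger constant. By contrast, a process which matches the sine process on the cubes $[-B,B]^n$, for some $B>0$, leaves an interval of length $\ell\ge1$ empty with probability at least $e^{-C\ell^2}$. These results answer two questions of Lagarias and Rodgers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Objective}

The sine process has arbitrarily large gaps, and the normalized zeros of the Riemann zeta function are conjectured to have them too. This paper asks whether band-limited information about correlations is enough to force such gaps.

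The answer depends on the shape of the band. If each frequency is bounded separately, large gaps are forced, however small the bound. If the sum of the absolute values of the frequencies is bounded, they are not, however large the bound. The correlations known for zeta zeros are of the second kind.

\subsection{Background and conventions}

We use the conventions of Lagarias and Rodgers \cite{LR1}. We write $e(y)=e^{2\pi iy}$, $\hat\eta(\xi)=\int\eta(x)e(-x\cdot\xi)\,dx$ and $S(x)=\sin(\pi x)/(\pi x)$. The \textbf{spectrum} of $\eta$ is $\supp\hat\eta$. A point process $u=(u_j)$ on $\RR$ is \textbf{u.l.m.} if each moment of the number of points in a unit interval is bounded, uniformly over intervals. We say that such a process \textbf{agrees with the sine process} against a Schwartz function $\eta\in\mathcal S(\RR^n)$ if
\begin{equation}\label{eq:agree}
\Ee\distinctsum\eta(u_{j_1},\dots,u_{j_n})=\int_{\RR^n}\eta(x)\det_{n\times n}[S(x_i-x_j)]\,d^nx .
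\end{equation}
It \textbf{mimics the sine process at bandwidth $B$} if \eqref{eq:agree} holds for all $n$ and all $\eta$ with spectrum in $[-B,B]^n$.

For $0<a\le1$, the \textbf{discrete sine process} on $a\ZZ$ is the determinantal process with kernel $aS(x-y)$. We will use the following result \cite[\S4.2]{LR1}: for $a<1$ it mimics the sine process at bandwidth $1/a-1$.

\subsection{Statement of the problem}

\begin{dfn}
For $\theta>0$, let $\cK_n(\theta)$ be the set of $\eta\in\mathcal S(\RR^n)$ such that every $\xi\in\supp\hat\eta$ with $\xi_1+\cdots+\xi_n=0$ satisfies $|\xi_1|+\cdots+|\xi_n|<2\theta$.
\end{dfn}

Let $c_j$ be the ordinates of the zeta zeros, rescaled to have mean spacing $1$. Under the Riemann Hypothesis, the work of Montgomery \cite{Mo}, Hejhal \cite{He} and Rudnick and Sarnak \cite{RS} gives
\begin{equation}\label{eq:RS}
\lim_{T\to\infty}\frac1T\int_T^{2T}\distinctsum\eta(c_{j_1}-t,\dots,c_{j_n}-t)\,dt=\int_{\RR^n}\eta(x)\det_{n\times n}[S(x_i-x_j)]\,d^nx
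\end{equation}
for all $n$ and all $\eta\in\cK_n(1)$. This is the formulation in \cite[Theorem 2.4]{LR2}.

\begin{quote}
\textbf{Large Gap Problem.} \emph{Does agreement with the sine process on $\cK_n(\theta)$, for all $n$, imply that the gaps between consecutive points are unbounded? Does mimicry at bandwidth $B$ imply it?}
\end{quote}

For $B=1$ the second question was posed in \cite[\S5]{LR1}.

\subsection{Main results}

Our main theorem answers the first question negatively, for every $\theta$.

\begin{thm}\label{thm:main}
For each integer $q\ge2$ there are a constant $\lambda_q<\infty$ and a simple, translation-invariant point process $u$ on $\RR$ such that
\begin{enumerate}
\item almost surely every gap $u_{j+1}-u_j$ lies in the finite set $\{\frac1q,\frac2q,\dots,\lambda_q\}$;
\item $u$ agrees with the sine process against every $\eta\in\cK_n(q-1)$, for all $n\ge1$.
\end{enumerate}
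\end{thm}

The agreement is exact, and $\lambda_q$ does not depend on $n$. The theorem comes from a construction in finite dimensions, which also gives the following.

\begin{thm}\label{thm:unitary}
For each $q\ge2$ and infinitely many $N$, there is a random $N\times N$ unitary matrix $U$ whose consecutive eigenangles always differ by at most $2\pi\lambda_q/N$, and for which $\Ee\prod_i\Tr U^{k_i}$ takes its Haar value whenever $\sum_i|k_i|\le2(q-1)N$.
\end{thm}

The second question has the opposite answer.

\begin{thm}\label{thm:holes}
For each $B>0$ there is a constant $C$ with the following property. If a u.l.m. point process $u$ mimics the sine process at bandwidth $B$, then for every interval $I$ of length $\ell\ge1$,
$$
\Pp(u\text{ has no point in }I)\ge e^{-C\ell^2}.
$$
In particular the constant $\lambda$ defined in \cite[\S5]{LR1} is infinite.
\end{thm}

The exponent $\ell^2$ is of the same order as for the sine process itself.

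\subsection{An application to gaps between zeta zeros}

\begin{cor}\label{cor:sequence}
For each $q\ge2$ there is a deterministic sequence $(c_j)_{j\in\ZZ}$, with $c_{j+1}-c_j\in\{\frac1q,\frac2q,\dots,\lambda_q\}$ for all $j$, which satisfies \eqref{eq:RS} for all $n\ge1$ and all $\eta\in\cK_n(q-1)$.
\end{cor}

Let $\mu_\zeta$ and $\lambda_\zeta$ be the lower and upper limits of the normalized gaps between zeta zeros. It is conjectured that $\mu_\zeta=0$ and $\lambda_\zeta=\infty$.

For small gaps, an obstruction is known. Lagarias and Rodgers \cite{LR2} and Tao \cite{Ta} showed that the known correlations allow the \emph{Alternative Hypothesis}, under which all gaps are close to positive half-integers. The matching bound $\mu_\zeta\le\frac12$ was recently proved by Bondarenko and Heap \cite{BH} and by Durkan and Pearce-Crump \cite{DP}.

For large gaps, a long line of work, including \cite{MO,CGG,Ha,BM}, has reached $\lambda_\zeta>3.638$ under the Riemann Hypothesis \cite{DP}. Limits have been proved for one particular method, that of Montgomery and Odlyzko \cite{CGG,IKT}. We know of no earlier obstruction that applies to all uses of the correlations. The model in \cite{LR2,Ta} does not provide one, since its gaps are unbounded.

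Corollary \ref{cor:sequence} provides such an obstruction. The case $q=2$ shows that the known correlations cannot exclude a version of the Alternative Hypothesis with only finitely many gap sizes. Larger $q$ shows that extending \eqref{eq:RS} to any fixed range $\theta$ would still not imply $\lambda_\zeta=\infty$. This is a statement about what follows from \eqref{eq:RS} alone. It does not limit arguments that use further arithmetic information.

Lagarias and Rodgers also asked \cite{LR2} whether their process is the only one with half-integer spacings that agrees with the sine process on every $\cK_n(1)$; see also \cite{RV}. Theorem \ref{thm:main} with $q=2$ shows that it is not.

\subsection{Outline of the proof}

We work with $N$ particles on a cycle of $qN$ sites and change the weights of the configurations. Two features of the classes $\cK_n(\theta)$ are used. They are preserved when particles and vacant sites are exchanged. Also, among many points, at least one must carry a small frequency.

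In the position of such a point, the product of a test function and the squared Vandermonde determinant is a trigonometric polynomial with double zeros at the other points of the same type. It is therefore exponentially small where these points are crowded. This gives exact identities, with small coefficients, that express a crowded configuration through other ones (Section \ref{sec:interp}). The coefficients do not involve the distant points, apart from some that are held fixed, so the long range of the logarithmic interaction causes no trouble.

Section \ref{sec:elim} shows how to apply such identities everywhere at once while keeping the weights nonnegative. Section \ref{sec:proof} iterates this. Two scales suffice for $q\ge3$, while $q=2$ is a borderline case that uses every dyadic scale. Section \ref{sec:holes} proves Theorem \ref{thm:holes} and is independent of the rest.

\section{Reduction to a finite model}

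\subsection{The finite model}

Let $M=qN$. The elements of $\ZZ_M=\ZZ/M\ZZ$ are called \textbf{sites}, and $d(x,y)$ is the distance on this cycle. A \textbf{configuration} is a set $X\subset\ZZ_M$. Sites in $X$ are \textbf{particles} and the others are \textbf{vacancies}. Put
$$
p_k(X)=\sum_{x\in X}e(kx/M),\qquad \Delta(X)=\prod_{\{x,y\}\subset X}|e(x/M)-e(y/M)|.
$$
Let $\Pp_N(X)=M^{-N}\Delta(X)^2$ if $X$ has $N$ elements, and $\Pp_N(X)=0$ otherwise. This is the determinantal probability measure with kernel $M^{-1}\sum_{0\le k<N}e(k(x-y)/M)$.

Let $\cV$ be the linear span of the products $p_{k_1}\cdots p_{k_r}$ with $r\ge0$ and $\sum|k_i|\le2M$, and put $\cW=\{\Pp_N\cdot F:F\in\cV\}$.

\begin{dfn}
A linear functional on $\cW$ is \textbf{$D$-realizable} if it has the form $W\mapsto\sum_XG(X)W(X)$, where $G\ge0$, and $G(X)=0$ unless $X$ meets every arc of $D$ consecutive sites.
\end{dfn}

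These functionals form a finitely generated convex cone, which is therefore closed. So any \textbf{mixture} of them, meaning a sum or integral with nonnegative weights, is again $D$-realizable.

\begin{thm}\label{thm:finite}
For each $q\ge2$ there is an integer $D$ such that the functional $W\mapsto\sum_XW(X)$ is $D$-realizable for infinitely many $N$.
\end{thm}

\subsection{Deduction of the main results}

Take $G$ from Theorem \ref{thm:finite} and put $\lambda_q=D/q$. Let $\mu_N$ be the average of $G\cdot\Pp_N$ over the rotations of $\ZZ_M$. Both $\cV$ and $\Pp_N$ are rotation-invariant, and $1\in\cV$. Hence $\mu_N$ is a probability measure, and it gives every $F\in\cV$ the same mean as $\Pp_N$ does.

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
Let $U$ have eigenvalues $e(x/M+\omega)$ for $x\in X$, where $X$ has law $\mu_N$ and $\omega$ is independent and uniform on $[0,1)$. If $\sum k_i\ne0$, the moment and its Haar value both vanish. Otherwise $F=\prod p_{k_i}$ lies in $\cV$, and $\Delta^2F$ has degree less than $M$ in each eigenvalue and in its inverse. Its average over $N$-tuples of $M$-th roots of unity then equals its integral over the torus. Weyl's integration formula finishes the proof.
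\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Regard configurations as periodic subsets of $\ZZ$, and so as points of the compact space $\{0,1\}^\ZZ$. Let $\mu$ be a weak limit of the $\mu_N$ along a subsequence. It is shift-invariant and is supported on sets that meet every interval of $D$ integers. Let $u=(X-\omega)/q$, where $X$ has law $\mu$ and $\omega$ is independent and uniform on $[0,1)$. Then $u$ is translation-invariant and satisfies (1).

Suppose first that $\eta$ has spectrum in the open set
$$
O=\Big\{\xi:\ \sum|\xi_i|<2(q-1),\ \max|\xi_i|<q-1\Big\}.
$$
Fix $\omega$, and let $F_\omega(X)$ be the sum of $\eta((x_1-\omega)/q,\dots,(x_n-\omega)/q)$ over distinct $x_1,\dots,x_n\in X$. This is a continuous function on $\{0,1\}^\ZZ$.

By inclusion and exclusion, $F_\omega$ is a linear combination of unrestricted sums $\sum_{x\in X^r}\psi(x)$, where $\psi$ arises by identifying some of the variables. Identifying variables adds their frequencies, so $\psi$ has spectrum in $\sum|\xi_i|\le2$. For $M$-periodic $X$, Poisson summation gives
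$$
\sum_{x\in X^r}\psi(x)=M^{-r}\sum_{k\in\ZZ^r}\hat\psi(k/M)\,p_{k_1}(X)\cdots p_{k_r}(X).
$$
Thus $F_\omega\in\cV$, and it has the same mean under $\mu_N$ and $\Pp_N$. By convergence of the kernels, the law of $X/q$ under $\Pp_N$ tends to the discrete sine process on $\frac1q\ZZ$. That process mimics the sine process at bandwidth $q-1$, so \eqref{eq:agree} follows.

For general $\eta\in\cK_n(q-1)$, the spectrum meets the hyperplane $\sum\xi_i=0$ in a compact subset of $O$. With a smooth cutoff we write $\eta=\eta_1+\eta_2$, where $\eta_1$ has spectrum in $O$ and $\hat\eta_2$ vanishes on the hyperplane. Then $\int\eta_2(x_1+t,\dots,x_n+t)\,dt=0$ for all $x$. By translation invariance, both sides of \eqref{eq:agree} vanish for $\eta_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sequence}]
Each $\mu_N$ is a mixture of periodic orbits. Approximate its weights by rationals, and write out each orbit a proportional and large number of times, starting at a particle. This gives finite $0$--$1$ words $\mathsf w_k$ that begin with $1$ and have no $D$ consecutive zeros. The frequency of each finite string in $\mathsf w_k$ tends to its $\mu$-probability.

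Concatenate $r_1$ copies of $\mathsf w_1$, then $r_2$ copies of $\mathsf w_2$, and so on, where $r_k$ is so large that the lengths satisfy $|\mathsf w_{k+1}|=o(r_k|\mathsf w_k|)$. Adjoin the negative integers. The resulting set $X$ has gaps at most $D$, and the averages of any continuous function over $X-1,\dots,X-k$ tend to its $\mu$-mean. Apply this to $\int_0^1F_\omega\,d\omega$, and let $(c_j)$ enumerate $X/q$.
\end{proof}

\section{Eliminating local events}\label{sec:elim}

\subsection{States}

The proof of Theorem \ref{thm:finite} repeatedly writes a functional on $\cW$ as a mixture of functionals of the following kind.

\begin{dfn}
A \textbf{state} consists of three pieces of data.
\begin{enumerate}
\item Two disjoint sets of sites, the \textbf{frozen particles} and the \textbf{frozen vacancies}. We write $\Omega$ for the set of configurations, of any cardinality, that contain the first set and avoid the second.
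\item A function $\varphi:\ZZ_M\to\RR$. We put $\nu(X)=\exp\sum_{x\in X}\varphi(x)$.
\item A \textbf{polymer system} $z$. This is a family of real functions $z_A$ on $\Omega$, indexed by nonempty sets $A$ of sites, where $z_A(X)$ depends only on $X\cap A$.
\end{enumerate}
Let $Z=\sum_{\mathcal A}\prod_{A\in\mathcal A}z_A$, summed over all families $\mathcal A$ of pairwise disjoint sets, including the empty family. The \textbf{functional of the state} is
$$
W\mapsto\langle Z,W\rangle=\sum_{X\in\Omega}\nu(X)Z(X)W(X).
$$
\end{dfn}

The \textbf{trivial state} has nothing frozen, $\varphi=0$ and $z=0$. Its functional is $\sum_XW(X)$.

If $R$ divides $M$, the \textbf{blocks} of length $R$ are the arcs $\{kR,\dots,kR+R-1\}$. The \textbf{pattern} of $X$ in a block $b$ is $X\cap b$. We write $[A]$ for the number of blocks that a set $A$ meets, and define
$$
\|z\|_{R,L}=\max_b\sum_{A:\,A\cap b\ne\emptyset}L^{[A]}\|z_A\|_\infty .
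$$
We call $z$ \textbf{$R$-aligned} if $z_A=0$ unless $A$ is a union of blocks.

The next lemma is a standard positivity criterion for polymer models \cite{KP,Do}. It is closely related to the Lov\'asz local lemma \cite{SS}.

\begin{lem}\label{lem:positive}
If $z$ is $R$-aligned and $\|z\|_{R,4}\le1$, then $Z>0$ on $\Omega$.
\end{lem}

\begin{proof}
For a union of blocks $E$, let $Z_E$ be the sum over families contained in $E$. We show by induction that $Z_E\ge\frac12Z_{E\setminus b}>0$ for each block $b\subset E$. We have
$$
Z_E=Z_{E\setminus b}+\sum_{b\subset A\subset E}z_AZ_{E\setminus A}.
$$
By induction $0<Z_{E\setminus A}\le2^{[A]-1}Z_{E\setminus b}$. So the sum is at most $\frac14Z_{E\setminus b}$ in absolute value.
\end{proof}

\subsection{The elimination lemma}

Fix a state and a block length $R$. A real linear operator on functions on $\Omega$ \textbf{acts on} a union of blocks $A$ if it is the tensor product of an operator in the variable $X\cap A$ with the identity. Operator norms are taken in $L^1(\nu)$. Since $\nu$ is a product weight, the adjoint with respect to $\langle\cdot,\cdot\rangle$ also acts on $A$. It has the same norm on $L^\infty$.

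\begin{lem}\label{lem:elim}
Let $L\ge1$ and $\Lambda=1000L$, and suppose $\|z\|_{R,\Lambda}\le1$. For each block $b$, let $w_b:\Omega\to[0,1]$ depend only on the pattern in $b$. Suppose there are operators $K_{b,A}$, acting on unions of blocks $A\supset b$, such that
\begin{equation}\label{eq:rewrite}
(1-w_b)W=\sum_AK_{b,A}W\quad\text{on }\Omega,\text{ for all }W\in\cW,
\end{equation}
and
\begin{equation}\label{eq:small}
\sum_b\sum_{A\supset b'}\Lambda^{[A]}\|K_{b,A}\|\le1\quad\text{for every block }b'.
\end{equation}
Then there is an $R$-aligned polymer system $z'$ with $\|z'\|_{R,L}\le1$ such that
$$
\langle Z,W\rangle=\Big\langle Z'\prod_bw_b,\,W\Big\rangle\quad\text{for all }W\in\cW .
$$
\end{lem}

The procedure in the proof resembles the resampling algorithm of Moser and Tardos \cite{MT}, with signed operators in place of resampling.

\begin{proof}
\textit{\textbf{Step 1:} Expansion.} Order the blocks, and keep a set of blocks called the queue. At first it contains every block. While the queue is nonempty, take its first block $b$ and do one of two things:
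\begin{itemize}
\item a \emph{check}: record multiplication by $w_b$, and delete $b$ from the queue;
\item a \emph{move}: record some $K_{b,A}$, and add all blocks of $A$ to the queue.
\end{itemize}
A \emph{history} is a finite sequence of steps that empties the queue.

Give a sequence of steps with operators $O_1,\dots,O_k$ the weight $2^s\prod\|O_i\|$, where $s$ is the size of the resulting queue. A check multiplies the weight by at most $\frac12$. By \eqref{eq:small}, all the moves at $b$ together multiply it by at most $\frac1{500}$. So the total weight of the sequences of length $k$ decays geometrically in $k$. We may therefore substitute $W=w_bW+\sum_AK_{b,A}W$ repeatedly, to obtain the absolutely convergent expansion
\begin{equation}\label{eq:histories}
\langle Z,W\rangle=\sum_{\mathcal A}\ \sum_{\text{histories}}\Big\langle O_k^*\cdots O_1^*\prod_{A\in\mathcal A}z_A,\ W\Big\rangle .
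\end{equation}
In a history, the last operator that involves a block $b$ is a check at $b$. It commutes with all later operators. Thus the function paired with $W$ is $\prod_bw_b$ times the function obtained by omitting these last checks. We call the latter the \emph{reduced function}.

\textit{\textbf{Step 2:} Factorization.} To a term of \eqref{eq:histories} we attach a hypergraph on the blocks. Its edges are the sets $A$ of the moves and, for each $A\in\mathcal A$, the set of blocks that $A$ meets. A block in no edge is checked once and contributes a factor $1$ to the reduced function.

Let $\Gamma$ be the union of the blocks in a connected component having at least one edge. The steps taken at blocks of $\Gamma$ form a history whose initial queue consists of these blocks. Conversely, histories confined to disjoint sets of blocks can be interleaved in exactly one way, because the first block of the queue is always the one treated. The reduced function is the product of the reduced functions of the components.

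Define $z'_\Gamma$ as the sum of the reduced functions over all pairs of a family and a history, both confined to $\Gamma$, whose edges are connected and cover $\Gamma$. It depends only on $X\cap\Gamma$, and \eqref{eq:histories} becomes the asserted identity.

\textit{\textbf{Step 3:} The norm of $z'$.} Assign the weight $\frac12$ to each check, $(4L)^{[A]}\|K_{b,A}\|$ to each move, and $(4L)^{[A]}\|z_A\|_\infty$ to each $A\in\mathcal A$. In a connected pair, the number of checks is at most $[\Gamma]+\sum_{\text{moves}}[A]$. Also $[\Gamma]$ is at most the sum of $[A]$ over all edges. Hence $L^{[\Gamma]}$ times the sup norm of the reduced function is at most the product of the assigned weights.

A history is determined by the words listing the steps taken at each block. At a given block, the nonempty words made only of checks have total weight $1$. Let $\zeta(b,E)$ be the total weight of the words at $b$ that contain a move, and in which the sets of the moves have union $E$.

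Put $a=4e/1000$, and fix a block $b'$. If $E\supset b'$, then some move in the word involves $b'$. Marking this move and summing over the parts before and after it, we obtain from \eqref{eq:small}
$$
\sum_b\sum_{E\supset b'}e^{[E]}\zeta(b,E)\le a\,(\tfrac12-a)^{-2}\le5a .
$$
Call the pairs $(b,E)$ and the indices $A$ of $z$ \emph{links}, with the weights just defined. The sum over links meeting $b'$ of the weight times $e^{\text{(number of blocks met)}}$ is then at most $6a$.

Each link occurs at most once in a connected pair. So $\sum_{\Gamma\supset b'}L^{[\Gamma]}\|z'_\Gamma\|_\infty$ is at most the total weight of the nonempty connected sets of links that meet $b'$, where weights are multiplied over a set.

Let $t_k(b')$ be $1$ plus the contribution of the sets with at most $k$ links. Remove from such a set the links that meet $b'$. The rest splits into disjoint connected sets, each meeting a block of a removed link. If $t_k\le e$ everywhere, it follows that
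$$
t_{k+1}(b')\le\prod_{\text{links meeting }b'}\Big(1+\text{weight}\cdot e^{\text{(number of blocks met)}}\Big)\le e^{6a}.
$$
Since $t_0=1$, this holds for all $k$. Hence $\|z'\|_{R,L}\le e^{6a}-1<1$.
\end{proof}

\section{Interpolation identities}\label{sec:interp}

We now construct operators satisfying \eqref{eq:rewrite}. Fix a state. Declare one of the two types of site, particle or vacancy, to be \textbf{active}, and the other \textbf{passive}. Put $\alpha=1/q$ if particles are active and $\alpha=1-1/q$ otherwise. Fix also $\varepsilon\in[1/M,1]$, and put $n=\lceil2/\varepsilon\rceil$.

\subsection{Moving $n$ points}

For $Y\subset\ZZ_M$, let $\cU(Y)$ be the space of trigonometric polynomials of period $M$ with frequencies in $[-\alpha-\varepsilon,\alpha+\varepsilon]$ that vanish to order at least $2$ on $Y$.

\begin{lem}\label{lem:product}
Let $x_1,\dots,x_n$ be distinct active sites of $X$, and let $Y$ be a set of other active sites. Suppose that
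\begin{equation}\label{eq:onepoint}
f(x_j)=\sum_{y\in\ZZ_M}r_j(y)f(y)\qquad\text{for all }f\in\cU(Y),\ 1\le j\le n .
\end{equation}
Then for all $W\in\cW$,
\begin{equation}\label{eq:product}
W(X)=\sum_{\emptyset\ne I\subset\{1,\dots,n\}}(-1)^{|I|+1}\sum_{(y_j)_{j\in I}}\ \prod_{j\in I}r_j(y_j)\cdot W(X[x_I\to y_I]).
\end{equation}
Here $X[x_I\to y_I]$ is obtained by moving the active points $x_j$ to $y_j$ for $j\in I$. Terms in which two active points would coincide are omitted.
\end{lem}

\begin{proof}
Both sides vanish unless $|X|=N$, so assume this. We have
$$
\Delta(X)^2\prod_{x\in X,\,y\notin X}|e(x/M)-e(y/M)|=M^{|X|},
$$
and likewise for the complement $X^c$. So $\Delta(X)/\Delta(X^c)$ is constant. The sum $p_k(X)+p_k(X^c)$ is constant too. Whichever type is active, $W$ is therefore given by a function of the positions $t_1,\dots,t_{\alpha M}$ of the active sites that is a linear combination of the terms
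$$
\prod_{i<i'}|e(t_i/M)-e(t_{i'}/M)|^2\cdot e\Big(\sum_ik_it_i/M\Big),\qquad\sum_i|k_i|\le2M .
$$
Let $t_1,\dots,t_n$ be the variables that correspond to $x_1,\dots,x_n$, and fix the others.

In each term, some $j\le n$ has $|k_j|\le2M/n\le\varepsilon M$. As a function of this $t_j$, the term lies in $\cU(Y)$. It is thus annihilated by $\mathrm{ev}_{x_j}-\sum_yr_j(y)\mathrm{ev}_y$, where $\mathrm{ev}$ denotes evaluation in $t_j$. So the tensor product of these $n$ functionals annihilates every term. Expanding it gives \eqref{eq:product}, since each term vanishes when two variables coincide.
\end{proof}

\subsection{Removable patterns}

\begin{dfn}
Let $\delta:\{0,1,2,\dots\}\to[0,\infty)$. A pattern in a block $b$ is \textbf{$\delta$-removable} if \eqref{eq:onepoint} holds for some choice of
\begin{itemize}
\item distinct unfrozen active sites $x_1,\dots,x_n$ in $b$;
\item a set $Y$ of other active sites, each of them frozen or in $b$;
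\item real coefficients $r_j(y)$ that vanish at frozen $y$ and satisfy
$$
|r_j(y)|\,e^{|\varphi(y)-\varphi(x_j)|}\le\delta(d(x_j,y)).
$$
\end{itemize}
\end{dfn}

The point of this definition is that the choices depend only on the state and the pattern.

\begin{prop}\label{prop:remove}
Let $L\ge1$, $\Lambda=1000L$ and $\|z\|_{R,\Lambda}\le1$. Let $w_b\in[0,1]$ be functions of the pattern in $b$. Suppose that $\Lambda^2R\sum_d\delta(d)\le\frac1{20}$, and that $1-w_b\le1/(2\Lambda)$ on every pattern that is not $\delta$-removable. Then the conclusion of Lemma \ref{lem:elim} holds.
\end{prop}

\begin{proof}
Multiplication by $1-w_b$ on the patterns that are not removable is an operator acting on $b$. It contributes at most $\frac12$ to \eqref{eq:small}.

On the removable patterns, substitute \eqref{eq:product} into $(1-w_b)W$. Collect the terms according to the set $\{x'_1<\dots<x'_s\}\subset b$ of points moved and their destinations $y_1,\dots,y_s$. Each choice gives an operator acting on the union of $b$ and the blocks containing the $y_i$. The corresponding map on configurations is injective on its domain, stays in $\Omega$, and changes $\log\nu$ by at most $\sum|\varphi(y_i)-\varphi(x'_i)|$. So this operator has norm at most $\prod_i\delta(d(x'_i,y_i))$.

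Put $\sigma=2\Lambda R\sum_d\delta(d)\le1/(10\Lambda)$. In \eqref{eq:small}, the operators with $b=b'$ contribute at most $\Lambda\sum_{s\ge1}\sigma^s/s!$. Those with some $y_i\in b'$ contribute at most $\Lambda\sum_{s\ge1}s\sigma^s/s!$. The total is at most $2\Lambda\sigma e^\sigma<\frac12$.
\end{proof}

\subsection{Dividing out the frozen sites}

For $P\subset\ZZ_M$, with representatives in $[0,M)$, put $Q_P(t)=\prod_{a\in P}\sin(\pi(t-a)/M)$. Let $T$ and $T'$ be the sets of frozen active and frozen passive sites, and put $Q=Q_T/Q_{T'}$. We call the state \textbf{$H$-regular} if for all unfrozen $x,y$,
$$
\big|\log|Q(x)/Q(y)|\big|+|\varphi(x)-\varphi(y)|\le H\log^2(2+d(x,y)).
$$

We also need a localizing factor. For a small constant $a>0$, the function $k_0(t)=\prod_{j\ge1}S(aj^{-3/2}t)^2$ has spectrum in $[-1,1]$ and is $O(e^{-\sqrt{|t|}})$. Periodize $k_0(\varepsilon t)$ with period $M$ and normalize it. Since $\varepsilon M\ge1$, we obtain a trigonometric polynomial $\kappa$ with frequencies in $[-\varepsilon,\varepsilon]$ such that
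\begin{equation}\label{eq:kappa}
\kappa(0)=1,\qquad 0\le\kappa(y-x)\ll\exp\big(-\tfrac12\sqrt{\varepsilon\, d(x,y)}\big),
\end{equation}
with an absolute implied constant.

Let $Y\supset T$, let $f\in\cU(Y)$, and let $x$ be a site. Then
\begin{equation}\label{eq:v}
v(t)=f(t)\kappa(t-x)/Q(t)
\end{equation}
is a trigonometric polynomial of period $2M$. Its frequencies lie in $[-\beta,\beta]$, where
\begin{equation}\label{eq:beta}
\beta=\alpha+2\varepsilon-\frac{|T|-|T'|}{2M}.
\end{equation}
It vanishes at every frozen site, because the zeros of $f$ on $T$ are double. Thus frozen active sites lower the bandwidth. We will need $\beta<\frac12$, so that $v$ is controlled by its values at the integers.

\subsection{Crowded patterns are removable}

\begin{lem}\label{lem:crowded}
Given $\alpha$ and $\tau\in(0,1)$, there is $c_1\in(0,1)$ such that the following holds for all sufficiently large $R$, uniformly in $M$. Suppose that the state is $R^{1/2}$-regular and that
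\begin{equation}\label{eq:hyp}
\frac{3}{c_1R}\le\varepsilon\le\frac{\tau}{16},\qquad|T|\ge|T'|,\qquad\beta\le\frac12-\varepsilon .
\end{equation}
Then there is a function $\delta$ with $\sum_d\delta(d)\le e^{-c_1R}$ such that every pattern with at least $(\alpha+\tau)R$ unfrozen active sites is $\delta$-removable.
\end{lem}

\begin{proof}
\textit{\textbf{Step 1:} Choice of the points.} The function $\gamma(t)=\log(1+4/t^2)$ has integral $4\pi$ over $\RR$. It is convex and decreasing for $t>0$, and
$$
\gamma(t)=\int_0^\infty(s-|t|)_+\gamma''(s)\,ds .
$$
Let $\gamma_0\le\gamma$ be the bounded function obtained by integrating only over $1/s_0\le s\le s_0$.

Regard the block as an interval of integers. For a subset $P$ of it and $\ell>0$, the Cauchy--Schwarz inequality gives
$$
\sum_{x,y\in P}(\ell-|x-y|)_+=\int_\RR\big|P\cap[t,t+\ell]\big|^2dt\ge\frac{|P|^2\ell^2}{R+\ell}.
$$
Hence, for any $h>0$,
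$$
\sum_{x,y\in P}\gamma_0\Big(\frac{x-y}{hR}\Big)\ge\frac{h|P|^2}{1+s_0h}\int_\RR\gamma_0 .
$$
Fix $s_0$ large and then $h$ small, in terms of $\alpha$ and $\tau$. Then every $P$ with $|P|\ge(\alpha+\frac34\tau)R$ contains a point $x$ such that
$$
\sum_{y\in P}\gamma_0\Big(\frac{x-y}{hR}\Big)\ge4\pi(\alpha+\tfrac12\tau)hR .
$$

Start from the set of unfrozen active sites in the block. Select and delete such a point $n$ times, calling the selected points $x_1,\dots,x_n$ and the remaining set $Y_0$. By \eqref{eq:hyp} we have $n\le c_1R$, so this is possible if $c_1\le\tau/4$. If also $c_1\gamma_0(0)\le\pi\tau h$, then
\begin{equation}\label{eq:potential}
\sum_{y\in Y_0}\gamma\Big(\frac{x_j-y}{hR}\Big)\ge4\pi(\alpha+\tfrac14\tau)hR\qquad(1\le j\le n).
\end{equation}
Put $Y=Y_0\cup T$.

\textit{\textbf{Step 2:} An inequality.} Let $f\in\cU(Y)$, and define $v$ by \eqref{eq:v} with $x=x_j$. In the half-plane $\operatorname{Im}t\ge-hR$, the function $v(t)e(\beta t)$ is bounded by $e^{4\pi\beta hR}\sup_\RR|v|$. It has double zeros on $Y_0$. By the maximum principle, the same bound holds after division by the Blaschke product
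$$
\prod_{y\in Y_0}\Big(\frac{t-y}{t-y+2ihR}\Big)^2 .
$$
At $t=x_j$, the modulus of this product is the exponential of minus the left side of \eqref{eq:potential}. Since $\beta\le\alpha+\tau/8$, we get
$$
|v(x_j)|\le e^{-\pi\tau hR/2}\sup_\RR|v| .
$$

We next use Bernstein's classical sampling inequality (see \cite{Bo}): a trigonometric polynomial with frequencies in $[-\beta,\beta]$, where $\beta<\frac12$, satisfies $\cos(\pi\beta)\sup_\RR|v|\le\sup_\ZZ|v|$. Here $\cos(\pi\beta)\ge2\varepsilon\ge1/R$. As $v$ vanishes at the frozen sites, we conclude that
\begin{equation}\label{eq:ineq}
|f(x_j)|\le\max_{y\text{ unfrozen}}m_j(y)|f(y)|,\qquad m_j(y)=Re^{-\pi\tau hR/2}\kappa(y-x_j)\Big|\frac{Q(x_j)}{Q(y)}\Big| .
\end{equation}

\textit{\textbf{Step 3:} Duality.} By the Hahn--Banach theorem, \eqref{eq:ineq} gives a representation \eqref{eq:onepoint} supported on the unfrozen sites, with $|r_j(y)|\le m_j(y)$. We may take $r_j$ real, because $\cU(Y)$ is closed under conjugation. By \eqref{eq:kappa} and regularity, the pattern is $\delta$-removable with
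$$
\delta(d)=CR\exp\Big(-\tfrac12\pi\tau hR-\tfrac12\sqrt{d/R}+R^{1/2}\log^2(2+d)\Big).
$$
For $d>R^3$ we have $\sqrt{d/R}\ge R^{1/2}d^{1/6}$. Splitting the sum at $R^3$ gives
$$
\sum_d\delta(d)\le\exp\big(-\tfrac12\pi\tau hR+O(R^{1/2}\log^2R)\big).
$$
This is at most $e^{-c_1R}$ for large $R$, provided that $c_1\le\tau h$.
\end{proof}

\section{Construction of the measures with bounded gaps}\label{sec:proof}

\subsection{Freezing passive sites}

A block that is not crowded contains many passive sites. We choose $w_b$ so that some of them can be frozen, at the price of a change in $\varphi$.

\begin{prop}\label{prop:freeze}
Assume the hypotheses of Lemma \ref{lem:crowded}, with $R$ sufficiently large in terms of $\alpha$ and $\tau$. Put $c=\frac14\min(c_1,\tau^2)$ and $t_0=\log(1/\tau)$. Suppose that
\begin{itemize}
\item $1\le L\le e^{cR}$ and $\|z\|_{R,1000L}\le1$;
\item $m$ is an integer with $1\le m\le(1-\alpha-4\tau)R$;
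\item $\chi:\ZZ_M\to[0,1]$ vanishes at frozen sites, and equals $1$ at all but at most $\tau R$ sites of each block.
\end{itemize}
Then the functional of the state is a mixture of functionals of states with the following properties.
\begin{enumerate}
\item The old frozen sites are kept. In each block exactly $m$ further sites are frozen as passive, and $\chi>0$ at each of them.
\item On each block $b$ we have $\varphi'=\varphi+t_b\chi$, for some constant $t_b$ with $|t_b|\le t_0$.
\item The system $z'$ is $R$-aligned and $\|z'\|_{R,L}\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
Give each passive site $y$ an independent exponential clock of rate $\chi(y)$. Let $w_b(X)$ be the probability that at least $m$ clocks in $b$ have rung by time $t_0$.

If a pattern is not removable, then by Lemma \ref{lem:crowded} it has at least $(1-\alpha-2\tau)R$ passive sites with $\chi=1$. Each of their clocks fails to ring with probability $\tau$. By Hoeffding's inequality, more than $2\tau R$ of them fail with probability at most $e^{-2\tau^2R}$. So $1-w_b\le e^{-2\tau^2R}$ on such a pattern. For large $R$, Proposition \ref{prop:remove} applies and replaces $Z$ by $Z'\prod_bw_b$.

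Now decompose according to the set $P$ of the first $m$ clocks to ring, and the time $t$ at which the last of these rings:
$$
w_b(X)=\sum_{\substack{P\subset b\\|P|=m}}\mathbf 1[P\text{ is passive}]\int_0^{t_0}\Big(\frac{d}{dt}\prod_{y\in P}\big(1-e^{-t\chi(y)}\big)\Big)\prod_{\substack{y\in b\setminus P\\y\text{ passive}}}e^{-t\chi(y)}\,dt .
$$
The derivative is nonnegative and independent of $X$, and it vanishes unless $\chi>0$ on $P$. When $P$ is passive, the last product is a positive constant times $\exp(\pm t\sum_{x\in X\cap b}\chi(x))$. The sign is $+$ if vacancies are passive and $-$ otherwise. Multiplying over $b$ gives the required mixture, with $z'$ restricted to the smaller set of configurations.
\end{proof}

\subsection{Bounded gaps for $q\ge3$}

\begin{proof}[Proof of Theorem \ref{thm:finite} for $q\ge3$]
Put $\tau=1/(10q)$ and $\varepsilon=\tau/16$. Let $R$ be large in terms of $q$, and let $M$ be any multiple of $2qR^3$.

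\textit{\textbf{Step 1:} Freezing vacancies.} Start from the trivial state, with particles active. Then $\beta=1/q+2\varepsilon\le\frac12-\varepsilon$. Apply Proposition \ref{prop:freeze} with $\chi=1$, $L=e^{cR}$ and $m=\lfloor(1-1/q-4\tau)R\rfloor$. It remains to treat a state with $m$ frozen vacancies in each block of length $R$, no frozen particles, $|\varphi|\le t_0$ and $\|z\|_{R,e^{cR}}\le1$.

\textit{\textbf{Step 2:} Removing empty blocks.} Now let vacancies be active, and use blocks of length $R^3$. The integers $M$ and $|T|=mM/R$ are even, and
$$
\beta\le1-\frac1q+2\varepsilon-\frac12\Big(1-\frac1q-5\tau\Big)<\frac12 .
$$
So any $v$ as in \eqref{eq:v} has period $M$ and satisfies $\sum_{y\in\ZZ_M}(-1)^yv(y)=0$.

Consider the pattern in which a block $b$ has no particle. Every block of length $R$ contains an unfrozen site. We can therefore choose unfrozen $x_1,\dots,x_n\in b$ at distance at least $R^3/(3n)$ from each other and from the complement of $b$. Put $Y=T\cup(b\setminus\{x_1,\dots,x_n\})$. For $f\in\cU(Y)$ the function $v$ vanishes on $Y$, so
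$$
f(x_j)=-\sum_{y\notin Y,\ y\ne x_j}(-1)^{y-x_j}\kappa(y-x_j)\frac{Q(x_j)}{Q(y)}f(y).
$$
By \eqref{eq:kappa} and Lemma \ref{lem:sine} in the appendix, the pattern is $\delta$-removable, where $\delta(d)=0$ for $d<R^3/(3n)$ and otherwise
$$
\delta(d)=\exp\big(CR\log(2+d)-\tfrac12\sqrt{\varepsilon d}\big).
$$
Since $n$ and $\varepsilon$ depend only on $q$, we have $\sum_d\delta(d)\le e^{-R}$ for large $R$. Also $\|z\|_{R^3,4000}\le4000R^2e^{-cR}\le1$.

Apply Proposition \ref{prop:remove} with block length $R^3$ and $L=4$, taking $w_b$ to be the indicator that $b$ contains a particle. By Lemma \ref{lem:positive}, the function $G=\mathbf 1_\Omega\,\nu Z'\prod_bw_b$ is nonnegative. It shows that the functional of the state is $2R^3$-realizable.
\end{proof}

\subsection{Bounded gaps for $q=2$}

Here $\alpha=\frac12$ for both types, so $\beta>\frac12$ in the trivial state and the preceding argument cannot begin. However, a very sparse set of frozen active sites suffices for very long blocks. We begin with a bounded number of frozen sites on the whole cycle, and then halve the block length repeatedly, exchanging the two types each time.

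\begin{proof}[Proof of Theorem \ref{thm:finite} for $q=2$]
Put $\tau=1/20$. Take $c_1$, $c$ and $t_0$ from Lemma \ref{lem:crowded} and Proposition \ref{prop:freeze}, and set
$$
m=\lceil72/c_1\rceil,\qquad L_j=10^{-6}\exp(c\,2^j).
$$
Let $j_0$ be a large absolute constant, and let $M=2^J$ for any $J>j_0$. For $j_0\le j\le J$, we say that a state has \emph{level $j$} if it satisfies the following three conditions.
\begin{enumerate}
\item[(a)] Its frozen sites form sets $T_j,\dots,T_J$, where $T_i$ has exactly $m$ sites in each block of length $2^i$. The set $T_i$ consists of particles if $i-j_0$ is even, and of vacancies otherwise. For $i<i'$ we have $d(T_i,T_{i'})\ge2^{i/2}$.
\item[(b)] We have $\varphi=\sum_{j\le i<J}\varphi_i$, where $|\varphi_i(x)-\varphi_i(y)|\le2t_0\min(1,2^{-i/2}d(x,y))$.
\item[(c)] The system $z$ is $2^j$-aligned and $\|z\|_{2^j,L_j}\le1$.
\end{enumerate}

A configuration on which some $W\in\cW$ is nonzero has exactly $N$ sites of each type. So $\sum_XW(X)$ is $\binom Nm^{-1}$ times the sum, over all $m$-element sets $T_J$, of the functional of the state of level $J$ with $\varphi=0$ and $z=0$.

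A state of level $j_0$ has a frozen particle in every block of length $2^{j_0}$. It also has $Z>0$, by Lemma \ref{lem:positive}. Its functional is thus $2^{j_0+1}$-realizable. It therefore suffices to write the functional of a state of level $j+1$, for $j\ge j_0$, as a mixture of functionals of states of level $j$.

Fix such a state and put $R=2^j$. Let the type of $T_{j+1}$ be active. We verify the hypotheses of Proposition \ref{prop:freeze}, with all implied constants absolute.

\textit{\textbf{Step 1:} Bandwidth.} Since the types alternate,
$$
|T|-|T'|=mM\big(2^{-j-1}-2^{-j-2}+\cdots\pm2^{-J}\big)\ge\frac{mM}{4R}.
$$
Take $\varepsilon=m/(24R)$. Then \eqref{eq:beta} gives $\beta\le\frac12-\varepsilon$, and \eqref{eq:hyp} holds when $j_0$ is large.

\textit{\textbf{Step 2:} Regularity.} If $T_i$ and $T_{i'}$, with $i<i'$, both meet an arc of length $s\ge1$, then $2^{i/2}\le s$. Hence
\begin{equation}\label{eq:few}
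\text{an arc of length $s$ meets at most $2+2\log_2s$ of the sets $T_i$.}
\end{equation}
Let $x,y$ be unfrozen sites at distance $d$, and let $s_i\ge1$ be the distance from $\{x,y\}$ to $T_i$. By \eqref{eq:few}, the $k$-th smallest of the numbers $s_i$ is $\gg2^{k/4}$. Lemma \ref{lem:sine} then gives
$$
\big|\log|Q(x)/Q(y)|\big|\ll m\sum_i\log\big(1+\sqrt{d/s_i}\big)\ll m\log^2(2+d).
$$
By (b), $|\varphi(x)-\varphi(y)|\ll\log(2+d)$. So the state is $R^{1/2}$-regular when $j_0$ is large.

\textit{\textbf{Step 3:} The polymer system.} A set meets at most twice as many blocks of length $R$ as blocks of length $2R$. Since $(1000L_j)^2=L_{j+1}$, condition (c) gives $\|z\|_{R,1000L_j}\le1$.

\textit{\textbf{Step 4:} The clocks.} Let $E$ consist of the frozen sites and the multiples of $R$, and put
$$
\chi(y)=\min\big(1,\ (R^{-1/2}d(y,E)-1)_+\big).
$$
By \eqref{eq:few}, there are $O(m\log R)$ points of $E$ within distance $R$ of any block. So $\chi<1$ at only $O(mR^{1/2}\log R)\le\tau R$ sites of the block. Also $m\le(\frac12-4\tau)R$ when $j_0$ is large.

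Proposition \ref{prop:freeze} now applies with $L=L_j$. The new frozen sites form a set $T_j$ of the type opposite to $T_{j+1}$. They have $\chi>0$, so they are at distance more than $R^{1/2}$ from the old frozen sites. This gives (a).

The function $\chi$ is $R^{-1/2}$-Lipschitz and vanishes at the multiples of $R$. So the function $\varphi_j$ equal to $t_b\chi$ on each block $b$ satisfies (b). Condition (c) is part of the proposition. The new states therefore have level $j$, and the theorem holds with $D=2^{j_0+1}$.
\end{proof}

\section{No bounded gaps under mimicry}\label{sec:holes}

We test the process against a weight that favors an empty interval, in the spirit of \cite{MO}. The weight is a product over all the points. It involves correlations of every order and an unbounded total frequency, which is why the argument does not apply to the processes of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:holes}]
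We may assume that $B\le1$ and, after a translation, that $I\subset[-\ell,\ell]$. Constants may depend on $B$. Fix an even, smooth $\psi\ge0$ supported in $[-\frac12,\frac12]$ with integral $1$, and put $k=\hat\psi^2$. Then $k$ is a Schwartz function with spectrum in $[-1,1]$. It satisfies $0\le k\le1$ and $1-k(x)\asymp\min(1,x^2)$, so $\log(1-k)$ is integrable.

\textit{\textbf{Step 1:} Products.} Let $\Pi$ be the orthogonal projection of $L^2(\RR)$ onto the space $\mathcal H$ of functions with spectrum in $[-\frac12,\frac12]$. We claim that for Schwartz $h$ with spectrum in $[-B,B]$,
\begin{equation}\label{eq:fredholm}
\Ee\prod_j(1+h(u_j))=\det{}_{\mathcal H}(1+\Pi h\Pi).
\end{equation}
For large $C$, the function $h^+(x)=C\sum_{l\in\ZZ}k(B(x-l))\max_{|t-l|\le1/2}|h(t)|$ majorizes $|h|$. It is Schwartz, with spectrum in $[-B,B]$. By mimicry and Hadamard's inequality,
$$
\Ee\distinctsum|h(u_{j_1})\cdots h(u_{j_n})|\le\Big(\int h^+\Big)^n .
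$$
So we may expand the product in \eqref{eq:fredholm} and apply \eqref{eq:agree} term by term. The result is the Fredholm series of the right side.

\textit{\textbf{Step 2:} A minorant.} For a positive integer $m$, put
$$
p(x)=\big(1-k(Bx/4m)\big)^m,\qquad g(x)=C\int_{-2\ell}^{2\ell}k\big(B(x-t)/2\big)\,dt,
$$
with $C$ so large that $g\ge1$ on $I$. The functions $p^2-1$ and $g$ are Schwartz, with spectrum in $[-B/2,B/2]$. Since $0\le p\le1$ and $g\ge0$,
$$
\mathbf 1[u\text{ has no point in }I]\ge\Big(1-\sum_jg(u_j)\Big)\prod_jp(u_j)^2 .
$$

The operator $\Pi p^2\Pi$ on $\mathcal H$ differs from the identity by a trace class operator. Let $(e_i)$ be an orthonormal eigenbasis, with eigenvalues $a_i=\int p^2|e_i|^2>0$. The functions $v_i=pe_i/\sqrt{a_i}$ are orthonormal in $L^2(\RR)$. Apply \eqref{eq:fredholm} with $1+h=p^2(1+sg)$, and take the value and the derivative at $s=0$. This gives
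\begin{equation}\label{eq:lower}
\Pp(u\text{ has no point in }I)\ge\Big(1-\int g\sum_i|v_i|^2\Big)\prod_ia_i .
\end{equation}

\textit{\textbf{Step 3:} Estimates.} We have $\sum_i|e_i(x)|^2=S(0)=1$. By Jensen's inequality,
$$
\sum_i\log a_i\ge\int\log p^2=\frac{8m^2}{B}\int\log(1-k)\ge-Cm^2 .
$$

Any unit vector $v$ in the span of the $v_i$ has spectrum in $[-1,1]$, so $|v^{(r)}|\le\sqrt2(2\pi)^r$ for all $r\ge0$. It also vanishes to order at least $m$ at the origin. Taylor's theorem gives $|v(x)|\le\sqrt2\cdot2^{-m}$ for $|x|\le m/40$.

Now $\sum_i|v_i(x)|^2$ is the supremum of $|v(x)|^2$ over such $v$. It is thus at most $2$ everywhere, and at most $2\cdot4^{-m}$ for $|x|\le m/40$. For $m\ge160\ell$ it follows that
$$
\int g\sum_i|v_i|^2\ll\ell\,4^{-m}+\ell\,m^{-2}.
$$
Taking $m=\lceil C'\ell\rceil$ with $C'$ large makes this at most $\frac12$. The theorem then follows from \eqref{eq:lower}.
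\end{proof}

\section{Further questions}

Let $\lambda(\theta)$ be the infimum of the almost sure gap bounds of translation-invariant u.l.m. processes that agree with the sine process on every $\cK_n(\theta)$. Theorem \ref{thm:main} says that $\lambda(\theta)$ is finite for all $\theta$.

First, what is $\lambda(1)$? It measures the largest gap that the known correlations can detect. Our constants are effective but very large, and we have not tried to optimize them.

Second, how fast does $\lambda(\theta)$ grow? We expect linear growth, but have not proved it.

Third, the process of Theorem \ref{thm:main} is obtained from mixtures and a weak limit. Can it be chosen ergodic? Is there an example with explicit correlation functions, as there is for the Alternative Hypothesis?

\appendix
\section{An estimate for products of sines}

\begin{lem}\label{lem:sine}
Let $R$ divide $M$, and let $P\subset\ZZ_M$ have exactly $m\ge1$ sites in each block of length $R$. Let $x,y$ be sites outside $P$, let $d=d(x,y)$, and let $s$ be the distance from $\{x,y\}$ to $P$. Then, with an absolute implied constant,
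$$
\big|\log|Q_P(x)/Q_P(y)|\big|\ll m\log\big(1+\sqrt{d/s}\big).
$$
\end{lem}

\begin{proof}
Lift $x,y$ to integers with $|x-y|=d$, and put $F(a)=\log|(x-a)/(y-a)|$. By the product formula for the sine, the quantity to be estimated is the symmetric sum $\sum_{a\in P+M\ZZ}F(a)$. If $a$ is at distance $r$ from $\{x,y\}$, then
\begin{equation}\label{eq:Fbound}
|F(a)|\le\log(1+d/r)\le2\log\big(1+\sqrt{d/r}\big).
\end{equation}
Call an interval $[kR,(k+1)R)$ \emph{near} if it is within distance $R$ of $x$ or $y$, and \emph{far} otherwise. There are $O(1)$ near intervals. By \eqref{eq:Fbound}, the points in them contribute $O(m\log(1+\sqrt{d/s}))$.

On each far interval, replace the sum over its $m$ points by $(m/R)\int F$. The total error is at most $m$ times the variation of $F$ on the far intervals. Since $F$ is monotone on each component of $\RR\setminus\{x,y\}$, this error is $O(m\log(1+d/R))$.

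Finally, $F$ is odd about $(x+y)/2$, so its symmetric integral over $\RR$ vanishes. The integral over the far intervals is therefore minus the integral over the near ones. By \eqref{eq:Fbound}, the latter is $O(R\log(1+\sqrt{d/R}))$. Since $s\le R$, the lemma follows.
\end{proof}

\end{document}
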